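\documentclass[11pt,english,a4paper]{smfart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\KK{\mathbb K}
\def\eps{\varepsilon}
\newcommand{\g}[1]{\llbracket #1\rrbracket}
\newcommand{\Seq}{\mathcal S}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\title[A linear Jewett--Krieger theorem]{A linear Jewett--Krieger theorem:\\ operators whose invariant measures all have full support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{47A16, 47A35, 37A05, 37A35}
\keywords{Linear dynamical systems, frequent hypercyclicity, invariant measures, minimal models, entropy}

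\begin{abstract}
We call an operator measure-minimal if it has invariant probability measures other than the Dirac mass at $0$, and all of them have full support. We determine which ergodic systems these operators can carry: an ergodic automorphism of a non-atomic standard probability space has a measure-minimal linear model if and only if its entropy is zero. The model can always be built on a reflexive Banach space. Under a growth condition which holds for all rank one systems, it can be built on Hilbert space, as a small compact perturbation of a unitary operator. In particular, there is a frequently hypercyclic Hilbert space operator such that, for every invariant probability measure, almost every nonzero vector is frequently hypercyclic. In the opposite direction, we show that an operator with an invariant measure of positive entropy always has a non-trivial invariant measure carried by a slab, and hence a non-trivial closed invariant convex set.
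\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{General background}
In this paper, Banach spaces are separable, the scalar field $\KK$ is $\RR$ or $\mathbb C$, and measures are Borel probability measures. If $T$ is a bounded operator on a Banach space $X$, and if $x\in X$ and $U\subset X$, we write
$$\mathcal N_T(x,U):=\{n\geq 0;\; T^nx\in U\}.$$
The vector $x$ is \emph{hypercyclic} if this set is nonempty for every open set $U\neq\emptyset$. It is \emph{frequently hypercyclic} if this set has positive lower density for every such $U$, and \emph{frequently recurrent} if it has positive lower density for every neighbourhood $U$ of $x$. We denote by $HC(T)$ the set of hypercyclic vectors. A $T$-invariant measure is called \emph{non-trivial} if it is not the Dirac mass $\delta_0$. See \cite{BM} and \cite{BGLP} for background.

An operator having an ergodic measure with full support is frequently hypercyclic \cite{BG}. In the converse direction, Grivaux and Matheron \cite[Theorem 1.3]{GM} proved that a frequently hypercyclic operator on a reflexive space has an invariant measure with full support. Their method was later shown to produce invariant measures from very weak forms of recurrence \cite{GL}. A large part of \cite{GM} is devoted to the way in which the invariant measures are shared between $HC(T)$ and its complement. Question 1.13 of that paper asks whether the measures carried by $HC(T)$ are dense among all invariant measures, and density results of this kind are proved there for operators with many unimodular eigenvectors. The general answer is negative: by the work of Grivaux, Matheron and Menet \cite{GMM}, a frequently hypercyclic Hilbert space operator may have no invariant measure at all on $HC(T)$. Here we study the other extreme, where $HC(T)\cup\{0\}$ carries \emph{every} invariant measure.

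\smallskip
By an \emph{ergodic system} $(Z,\mu,S)$ we mean an invertible, ergodic, measure-preserving transformation of a non-atomic standard probability space. An operator $T$ on $X$ is a \emph{linear model} of this system if $(Z,\mu,S)$ is isomorphic to $(X,m,T)$ for some $T$-invariant measure $m$. Glasner and Weiss \cite{GW2} found a Hilbert space operator which is a model of every ergodic system, the measures $m$ having full support. It was discovered recently that unimodular eigenvectors, which have been the main source of invariant measures since \cite{Fl}, are not needed for this. Steenbeck constructed a Hilbert space operator with a non-trivial invariant measure and no eigenvalues (see the account in \cite[Section 21.9]{Zh}), and Zhao \cite[Theorem 21.19]{Zh} constructed one without eigenvalues which is a model of every ergodic system. These results provide invariant measures with full support. They do not exclude other invariant measures, living on smaller closed sets.

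\subsection{Two questions about supports}
For compact systems, the Jewett--Krieger theorem \cite{Je}, \cite{Kr} gives complete control of the other measures: every ergodic system has a model which is minimal and uniquely ergodic. Unique ergodicity is out of the question for a linear model, since dilates and convolutions of invariant measures are invariant. Minimality, on the other hand, has a natural linear counterpart. Indeed, a compact system is minimal exactly when all its invariant measures have full support, and for an operator the only unavoidable exception is $\delta_0$.

\begin{definition}
An operator is \emph{measure-minimal} if it has a non-trivial invariant measure, and all its non-trivial invariant measures have full support.
\end{definition}

\begin{question}\label{Q1}
Is there a measure-minimal operator on a Hilbert space?
\end{question}

\begin{question}\label{Q2}
Which ergodic systems have a measure-minimal linear model?
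\end{question}

Question \ref{Q1} is the ergodic-theoretic form of the invariant subset problem. It asks for much more than the absence of unimodular eigenvectors, which only rules out invariant measures on circles. It is also not answered by the mere existence of operators without non-trivial closed invariant sets, such as Read's operator on $\ell_1$ \cite{Re}, since these need not have any non-trivial invariant measure. In fact, the device which makes orbits large in Read's construction, in the form given in \cite{GR}, produces powers of $T$ converging strongly to $0$, and this forbids such measures. (A Hilbert space operator without non-trivial closed invariant subspaces was announced by Anthropic in December 2026; see \cite{Lp} and \cite{Cv} for this and for subsequent work. We make no use of these results.)

Our main theorem answers Question \ref{Q2} completely. The models we obtain have a property which concerns all vectors and does not mention measures:
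\begin{itemize}
\item[(M)] \emph{if $\mathcal N_T(x,K)$ has positive upper Banach density for some compact set $K\subset X\setminus\{0\}$, then $x$ is hypercyclic.}
\end{itemize}

\begin{theorem}\label{main}
For an ergodic system $(Z,\mu,S)$, the following assertions are equivalent.
\begin{enumerate}
\item[\rm (1)] The system has zero entropy.
\item[\rm (2)] It has a measure-minimal linear model on some Banach space.
\item[\rm (3)] It has a measure-minimal linear model which is an invertible operator on a reflexive Banach space and has property {\rm (M)}.
\end{enumerate}
\end{theorem}

Thus the Jewett--Krieger theorem has a linear version, but with an entropy restriction which is absent from the compact theory. The closest nonlinear statement we know of is the theorem of Weiss \cite{We} that the systems having a \emph{doubly minimal} model are those of zero entropy.

\smallskip
To obtain models on Hilbert space, we need a quantitative form of zero entropy. Let $\mathcal Q$ be a finite measurable partition of $Z$. The \emph{$N$-name} of a point $z$ is the word formed by the cells of $\mathcal Q$ containing $z,Sz,\dots,S^{N-1}z$. Let $\cov(\mathcal Q,N,\eps)$ be the least cardinality of a set of words of length $N$ such that, outside a set of measure at most $\eps$, every $N$-name differs from one of these words in at most $\eps N$ places. We say that the system has \emph{low complexity} if, for all $\mathcal Q$ and $\eps\in(0,1)$,
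$$\log\cov(\mathcal Q,N,\eps)\leq N^{1/20}\quad\text{for infinitely many }N.$$
The exponent has not been optimized. The condition holds for systems with discrete spectrum, where these numbers are bounded, and for rank one systems, where they grow polynomially along a subsequence (see \cite{Fe}). So it holds for a generic automorphism, and for Ornstein's mixing rank one systems \cite{Or}.

\begin{theorem}\label{hilbert}
Every ergodic system of low complexity has a measure-minimal linear model $T$ on $\ell_2$ with property {\rm (M)}. One may take $T$ to be the sum of a unitary operator and a compact operator of arbitrarily small norm.
\end{theorem}

This answers Question \ref{Q1}, in the following strong form.

\begin{corollary}\label{coro}
There is an invertible operator $T$ on $\ell_2$ which has a mixing measure with full support, and such that
\begin{itemize}
\item[\rm (a)] for every $T$-invariant measure, almost every nonzero vector is frequently hypercyclic;
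\item[\rm (b)] every nonzero frequently recurrent vector is frequently hypercyclic;
\item[\rm (c)] no proper closed subset of $\ell_2$ carries a non-trivial invariant measure.
\end{itemize}
\end{corollary}

\subsection{The role of entropy}
The implication $(2)\Rightarrow(1)$ in Theorem \ref{main} comes from a result valid for arbitrary operators.

\begin{theorem}\label{entropy}
Let $T$ be an operator on a Banach space $X$, and assume that $T$ has an invariant measure of positive entropy. Then there are a nonzero continuous $\RR$-linear functional $f:X\to\RR$ and a non-trivial $T$-invariant measure $\nu$ such that $\nu(\{|f|\leq 1\})=1$. In particular,
$$\{x\in X;\; |f(T^nx)|\leq 1\text{ for all }n\geq 0\}$$
is a closed, convex, $T$-invariant set different from $\{0\}$ and $X$.
\end{theorem}

For instance, the universal operators of \cite{GW2} and \cite{Zh} are not measure-minimal.

\subsection{Organization of the paper}
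Theorem \ref{entropy} is proved in Section \ref{sec2}. Passing from entropy to convexity by means of the Sauer--Shelah lemma is an idea of Glasner and Weiss \cite{GW1}; we combine it with the Borsuk--Ulam theorem. Section \ref{sec3} contains the heart of the construction, Proposition \ref{step}, which is a probabilistic statement about convolution of sequences. In Section \ref{sec4} we iterate this proposition along Rokhlin towers, and we prove Theorems \ref{main} and \ref{hilbert} and Corollary \ref{coro}. Two features of the construction have well-known ancestors. Representing a system by a shift on a weighted sequence space, through successive modifications on towers, is in the spirit of \cite{GW2}. Handling a compact set of vectors with finitely many polynomials, while the relevant powers of the operator stay bounded on the remaining coordinates, goes back to \cite{Re}.

\section{Invariant measures carried by a slab}\label{sec2}

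In this section we prove Theorem \ref{entropy}. We regard $X$ as a real Banach space. Since the entropy of a measure is the average of the entropies of its ergodic components, $T$ has an ergodic measure $m$ of positive entropy.

The Borel $\sigma$-algebra of $X$ is generated by countably many half-spaces with $m$-null boundary, and the entropy of $T$ with respect to a join of partitions is at most the sum of the individual entropies. So there are $f\in X^*\setminus\{0\}$ and $a\in\RR$ such that $m(f=a)=0$ and the partition $\mathcal P=\{\{f<a\},\{f\geq a\}\}$ has entropy $h:=h_m(T,\mathcal P)>0$.

By the Sauer--Shelah lemma, a subset of $\{-1,1\}^n$ with more than $\sum_{i<d}\binom ni$ elements projects onto $\{-1,1\}^I$ for some set $I$ of $d$ coordinates. Hence there is $c>0$, depending only on $h$, such that for large $n$ any subset with at least $\frac12e^{nh/2}$ elements has a full projection on at least $2cn$ coordinates.

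Let $0<\eps<\min(1/4,c/8)$. Choose $\delta>0$ and compact sets $K_1\subset K_2\subset\cdots$ with
$$m(K_j)\geq 1-\eps^j\quad\text{and}\quad K_1\subset\{|f-a|\geq\delta\}.$$
If $\eps$ is small enough, the countable partition $\mathcal R=\{K_1,K_2\setminus K_1,\dots\}$ has Shannon entropy at most $h/48$. Let $L_j$ be the closed absolutely convex hull of $K_j$, which is compact, and let $M:=\max_{K_1}|f|$.

\begin{fact}\label{segment}
For every large $n$, there is a vector $x_n\in X$ such that
\begin{itemize}
\item[(i)] for each $j\geq1$, we have $T^ix_n\in L_j$ for all but at most $(4\eps)^jn$ integers $i\in[0,n)$;
\item[(ii)] $|f(T^ix_n)|\leq M$ for all $i\in[0,n)$;
\item[(iii)] $|f(T^ix_n)|\geq\delta$ for at least $cn$ integers $i\in[0,n)$.
\end{itemize}
\end{fact}

\begin{proof}
Put $\mathcal P^n=\bigvee_{i<n}T^{-i}\mathcal P$, and define $\mathcal R^n$ likewise. Consider the following conditions on a point $x$:
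\begin{itemize}
\item[--] its $\mathcal P^n$-atom has measure at most $e^{-3nh/4}$;
\item[--] its $\mathcal R^n$-atom has measure at least $e^{-nh/4}$;
\item[--] for each $j$, there are at most $(4\eps)^jn$ integers $i\in[0,n)$ with $T^ix\notin K_j$.
\end{itemize}
For large $n$, the first fails with probability at most $1/12$, by the Shannon--McMillan--Breiman theorem. By Markov's inequality, the second fails with probability at most $1/12$, and the third with probability at most $\sum_j4^{-j}=1/3$. So the points satisfying all three conditions form a set of measure at least $1/2$, which meets at most $e^{nh/4}$ atoms of $\mathcal R^n$. One of these atoms, say $R$, therefore meets at least $\frac12e^{nh/2}$ atoms of $\mathcal P^n$.

The set $E:=\{i\in[0,n);\;T^ix\notin K_1\}$ is the same for all $x\in R$, and $|E|\leq cn/2$. By the choice of $c$, there is a set $I\subset[0,n)\setminus E$ with $|I|-|E|\geq cn$ and with the following property: for each $\omega\in\{-1,1\}^I$, some $z_\omega\in R$ satisfies $\omega_i(f(T^iz_\omega)-a)\geq\delta$ for all $i\in I$. Define
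$$\Psi(s):=\sum_{\omega\in\{-1,1\}^I}\Bigl(\prod_{i\in I}\frac{1+\omega_is_i}2\Bigr)\,\frac{z_\omega-z_{-\omega}}2\,,\qquad s\in[-1,1]^I.$$
The map $\Psi$ is continuous and odd, and it takes values in the absolutely convex hull of $R$. So every vector $\Psi(s)$ satisfies (i), and $|f(T^i\Psi(s))|\leq M$ for $i\in[0,n)\setminus E$. Moreover, $|f(T^i\Psi(s))|\geq\delta$ whenever $i\in I$ and $|s_i|=1$.

Let $V\subset\RR^I$ consist of the restrictions to $I$ of the polynomials of degree at most $|E|$. This space has dimension $|E|+1$, and a nonzero element of $V$ has at most $|E|$ zero coordinates. By compactness, there is $\eta>0$ such that each unit vector $v\in V$ has at least $|I|-|E|$ coordinates of modulus at least $\eta$. Let $s(v)$ be obtained by truncating the coordinates of $v/\eta$ to $[-1,1]$. Then
$$v\mapsto\bigl(f(T^i\Psi(s(v)))\bigr)_{i\in E}$$
is an odd continuous map from a sphere of dimension $|E|$ into $\RR^E$. By the Borsuk--Ulam theorem it vanishes at some point $v$, and $x_n:=\Psi(s(v))$ has the required properties.
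\end{proof}

By (i), the measures $\frac1n\sum_{i<n}\delta_{T^ix_n}$ form a tight sequence. Let $\nu$ be the limit of a convergent subsequence. It is invariant because $T$ is continuous. By (ii) and (iii), the closed sets $\{|f|\leq M\}$ and $\{|f|\geq\delta\}$ have $\nu$-measure $1$ and at least $c$, respectively. In particular $\nu\neq\delta_0$ and $M>0$. Replacing $f$ by $f/M$, we obtain Theorem \ref{entropy}. \qed

\section{Random weights and random kernels}\label{sec3}

\subsection{Statement of the main step}
Throughout this section we fix $p\in\{1,2\}$. The case $p=1$ will give Theorem \ref{main}, and the case $p=2$ will give Theorem \ref{hilbert}.

If $A$ is a nonempty finite set, we denote by $|\cdot|$ the $\ell_1$ norm on $\KK^A$, and by $\Seq(A)$ the space of all sequences $y:\ZZ\to\KK^A$. The coordinates of $y$ are written $y(n,a)$, and $\sigma$ is the shift, $(\sigma y)(n)=y(n+1)$. We identify $\ZZ_N=\ZZ/N\ZZ$ with $\{0,\dots,N-1\}$ when convenient. We need three kinds of objects.

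\smallskip
-- A \emph{gauge} on $\Seq(A)$ is an expression
$$\g y=\Gamma\sum_{n\in\ZZ}\rho^{|n|}|y(n)|\in[0,\infty],\qquad\text{where }\Gamma\geq1\text{ and }0<\rho<1.$$

-- A \emph{weight} on $\ZZ_N\times B$ is a function $W:\ZZ_N\times B\to(0,\infty)$. For $y\in\Seq(B)$ we set
$$\|y\|_W:=\Bigl(\sum_{n\in\ZZ}\sum_{b\in B}\bigl(2^{-|n|/N}\,W(n,b)\,|y(n,b)|\bigr)^p\Bigr)^{1/p}.$$

-- A \emph{kernel} is a function $r:\ZZ_N\times B\to\KK^A$. It defines a map from $\Seq(B)$ to $\Seq(A)$ commuting with the shifts:
$$(r*y)(n):=\sum_{u=0}^{N-1}\sum_{b\in B}y(n-u,b)\,r(u,b).$$

Finally, if $N\geq3$ and $J\geq1$ are integers and $B$ is a nonempty finite set, we say that $(N,B,J)$ is \emph{admissible} if
\begin{equation}\label{adm}
J^{17}\log(N|B|)\leq N\qquad\text{and, in the case $p=2$,}\qquad N|B|\leq2^{J/2}.
\end{equation}
Note that this implies $N\geq J^{17}$.

\begin{proposition}\label{step}
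Let $\g{\,\cdot\,}$ be a gauge on $\Seq(A)$, and let $\theta>1$ and $\eps\in(0,1)$. There is an integer $J_0$ with the following property. If $(N,B,J)$ is admissible with $J\geq J_0$, and if $r^0:\ZZ_N\times B\to\KK^A$ is a kernel with $|r^0|\leq1$ everywhere, then there are a weight $W$ and a kernel $r$ on $\ZZ_N\times B$ such that:
\begin{itemize}
\item[\rm (a)] $W(u\pm1,b)\leq\theta\,W(u,b)$ and $\sum_{n\in\ZZ}\min\bigl(1,2^{-|n|/N}W(n,b)\bigr)\leq\eps N$, for all $u$ and $b$;
\item[\rm (b)] $\sum_{u\in\ZZ_N}|r(u,b)-r^0(u,b)|\leq\eps N$ for all $b$;
\item[\rm (c)] whenever $y\in\Seq(B)$ satisfies
\begin{equation}\label{good}
\|\sigma^ty\|_W\leq1\quad\text{and}\quad\g{\sigma^t(r*y)}\geq1
\end{equation}
for at least $\eps N$ integers $t\in[0,N)$, and $\tau\in\Seq(A)$ satisfies $\sup_n|\tau(n)|\leq1/\eps$, there is an integer $t\in[0,N)$ such that
$$\|\sigma^ty\|_W\leq16\quad\text{and}\quad\g{\sigma^t(r*y)-\tau}\leq1.$$
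\end{itemize}
\end{proposition}

The idea is as follows. The weight will be small most of the time, but it will have rare random peaks of many different heights. A sequence $y$ which often avoids these peaks has to be concentrated, modulo $N$, on a bounded number of points. The kernel will be obtained by corrupting $r^0$ at random on a small set. Then, seen from any bounded number of points, it takes any prescribed values at many times $t$, and this is enough to steer $r*y$ to $\tau$.

In the rest of the section, ``for large $J$'' means for all admissible $(N,B,J)$ with $J$ above a threshold depending only on $A$, the gauge, $\theta$ and $\eps$.

\subsection{The weight}
The elements $\xi=(v,b)$ of $\ZZ_N\times B$ are called \emph{sites}, and we write $\xi-t=(v-t,b)$. Given a weight $W$ and a function $Y:\ZZ_N\times B\to[0,\infty)$, put
$$h_Y(t):=\sum_\xi W(\xi-t)^p\,Y(\xi)^p,\qquad t\in\ZZ_N.$$
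We say that $Y$ is \emph{light} if $h_Y(t)\leq4$ for at least $\eps N$ values of $t$.

\begin{fact}\label{weight}
There is a constant $K=K(\theta,\eps)\geq1$ such that, for large $J$, one can find a weight $W\leq2^J$ satisfying (a) for which every light function $Y$ satisfies, for $1\leq j\leq J$,
\begin{gather}
\sum_\xi\min\bigl(1,(2^jY(\xi))^p\bigr)\leq Kj^4,\label{sparse1}\\
\sum_\xi Y(\xi)\leq K\qquad\text{and}\qquad\sum_\xi\min\bigl(Y(\xi),2^{-j}\bigr)\leq K\,2^{-j/2}.\label{sparse2}
\end{gather}
\end{fact}

\begin{proof}
Let $\eta\in(0,1)$ be a small number, to be fixed below in terms of $\theta$ and $\eps$. Set $\alpha_j:=\eta j^{-4}$ and $\kappa:=\eps\alpha_J^2/24$. For $1\leq j\leq J$, let $D_j$ be a random set containing each site independently with probability $\alpha_j$. Consider the conditions
\begin{equation}\label{pair}
\Bigl|\frac1N\sum_{t}\mathbf 1_{D_j}(\xi-t)-\alpha_j\Bigr|\leq\kappa,\qquad
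\frac1N\sum_{t}\mathbf 1_{D_j}(\xi-t)\mathbf 1_{D_j}(\xi'-t)\leq\alpha_j^2+\kappa,
\end{equation}
for all $j$ and all sites $\xi\neq\xi'$. Each sum depends on at most $2N$ independent variables, and each variable affects it by at most $2$. By the bounded differences inequality \cite{Mc}, each condition fails with probability at most $2e^{-\kappa^2N/4}$. There are at most $2J(N|B|)^2$ conditions, and by \eqref{adm} we have $\kappa^2N\geq(\eps\eta^2/24)^2J\log(N|B|)$. So for large $J$ we may fix sets $D_j$ satisfying all of them.

Denoting by $d$ the cyclic distance on $\ZZ_N$, we define
$$W(u,b):=\max\Bigl(\{\eta\}\cup\bigl\{2^j\theta^{-d(u,v)};\;1\leq j\leq J,\ (v,b)\in D_j\bigr\}\Bigr).$$
Then $\eta\leq W\leq2^J$, and the first part of (a) holds. For fixed $b$, the set $D_j$ contains at most $2\alpha_jN$ sites $(v,b)$. Since $\sum_{i\in\ZZ}\log(1+2^j\theta^{-|i|})\leq C_\theta\,j^2$, it follows that
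$$\sum_{u\in\ZZ_N}\log(1+W(u,b))\leq\eta N+2NC_\theta\sum_j\alpha_jj^2\leq C'_\theta\,\eta N.$$
For $w>0$ and $u\in\ZZ_N$ we have
$$\sum_{n\equiv u}\min(1,2^{-|n|/N}w)\leq2\sum_{i\geq0}\min(1,2^{-i}w)\leq12\log(1+w).$$
So the second part of (a) holds if we fix $\eta$ with $12\,C'_\theta\,\eta\leq\eps$.

Now let $Y$ be light, and fix $j$. Write $\alpha=\alpha_j$ and $\varphi=\min(1,(2^jY)^p)$, and set
$$\Lambda:=\sum_\xi\varphi(\xi),\qquad H(t):=\sum_\xi\varphi(\xi)\mathbf 1_{D_j}(\xi-t).$$
Since $W\geq2^j$ on $D_j$, we have $H\leq h_Y$. By \eqref{pair}, the mean of $H$ over $\ZZ_N$ is at least $(\alpha-\kappa)\Lambda$, and the mean of $H^2$ is at most $2\alpha\Lambda+(\alpha^2+\kappa)\Lambda^2$. Hence
$$\frac1N\sum_t(H(t)-\alpha\Lambda)^2\leq2\alpha\Lambda+3\kappa\Lambda^2\leq2\alpha\Lambda+\frac{\eps}8\,\alpha^2\Lambda^2.$$
If $\alpha\Lambda\geq8$, the left-hand side is at least $\eps\alpha^2\Lambda^2/4$, because $Y$ is light. So in all cases $\Lambda\leq16/(\eps\alpha)$. This is \eqref{sparse1}, with the constant $K_1:=16/(\eps\eta)$.

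In particular, $Y>2^{-j}$ on at most $K_1j^4$ sites. If $p=1$, the second sum in \eqref{sparse2} is at most $K_1j^42^{-j}$, by \eqref{sparse1}. If $p=2$, it is at most
$$\sum_{i=j}^JK_1i^42^{1-i}+N|B|\,2^{-J},$$
and the last term is at most $2^{-J/2}$ by \eqref{adm}. In both cases we get the second inequality of \eqref{sparse2}. Finally $Y\leq4/\eta$, since $W\geq\eta$; so $\sum Y\leq\sum\min(Y,1/2)+4K_1/\eta$. It remains to take $K$ large enough.
\end{proof}

We fix such a weight $W$. The next fact says that the functions $h_Y$ are not too numerous. Its proof uses Maurey's sampling argument \cite{Pi}.

\begin{fact}\label{net}
Let $\beta\in(0,1)$. There is a family $\mathcal H$ of real functions on $\ZZ_N$, with $\log|\mathcal H|\leq C(K,\beta)\,N/J^9$, such that for every light $Y$ some $h\in\mathcal H$ satisfies $|h(t)-h_Y(t)|\leq2$ for all but at most $\beta N$ values of $t$.
\end{fact}

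\begin{proof}
Let $D:=\lceil KJ^4\rceil$ and $L:=\lceil D^2/\beta\rceil$, and let $Y$ be light. There are at most $D$ sites where $Y>2^{-J}$. At these sites we round $Y^p\leq K^2$ down to a multiple of $4^{-J}/D$. Since $W^p\leq4^J$, this changes $h_Y$ by at most $1$.

The contribution of the other sites to $h_Y$ is $\sum_\xi\varphi(\xi)g_\xi$, where $\varphi=(2^JY)^p$ and $g_\xi(t)=(2^{-J}W(\xi-t))^p\in[0,1]$. On these sites $\sum\varphi\leq D$, by \eqref{sparse1}. So this contribution is the expectation of a random function equal to $Dg_\xi$ with probability $\varphi(\xi)/D$, and to $0$ with the remaining probability. The average of $L$ independent copies has variance at most $\beta$ at each point $t$. Hence some realization of this average is within $1$ of the expectation at all but at most $\beta N$ points.

Let $\mathcal H$ consist of all functions obtained by adding a rounded part and such an average. Then
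$$|\mathcal H|\leq\bigl(N|B|(K^2D4^J+1)\bigr)^D\,(N|B|+1)^L.$$
Thus $\log|\mathcal H|\leq C(K,\beta)J^8\log(N|B|)$, and we conclude by \eqref{adm}.
\end{proof}

\subsection{The kernel}
For a scalar sequence $\zeta$ and a finitely supported $q\in\Seq(A)$, we write $(\zeta*q)(n)=\sum_i\zeta(n-i)q(i)$.

\begin{fact}\label{deconv}
Let $c>0$. There is a finite family $\mathcal F$ of finitely supported elements of $\Seq(A)$ such that, whenever
$$\sum_n|\zeta(n)|\leq8K,\qquad|\zeta(0)|\geq c\qquad\text{and}\qquad\sup_n|\tau(n)|\leq1/\eps,$$
some $q\in\mathcal F$ satisfies $\g{\zeta*q-\tau}<1/3$.
\end{fact}

\begin{proof}
Fix such a $\zeta$. A continuous linear functional on the Banach space $\{y;\;\g y<\infty\}$ is given by coefficients $\psi(n,a)=O(\rho^{|n|})$. Suppose that it vanishes on all the sequences $\zeta*q$. Then $\sum_n\psi(n,a)\zeta(n-i)=0$ for all $i$ and $a$, that is,
$$\Bigl(\sum_n\psi(n,a)\lambda^n\Bigr)\Bigl(\sum_n\zeta(n)\lambda^{-n}\Bigr)=0\qquad\text{for }|\lambda|=1.$$
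The second factor is continuous and not identically zero, and the first is holomorphic near the unit circle. So $\psi=0$. By the Hahn--Banach theorem, each pair $(\zeta,\tau)$ therefore admits a suitable $q$.

The pairs $(\zeta,\tau)$ under consideration form a compact set for the product topology. On this set, $(\zeta,\tau)\mapsto\g{\zeta*q-\tau}$ is continuous for each $q$, by dominated convergence. So finitely many $q$ suffice.
\end{proof}

We now choose several constants, none of which depends on $(N,B,J)$ or $r^0$. Recall that $\Gamma$ and $\rho$ are the parameters of the gauge. Put $\gamma(n):=2\Gamma\rho^{|n|/2}$ and $\Gamma':=\sum_{n\in\ZZ}\gamma(n)$. Choose $j_1\geq1$ with
\begin{equation}\label{c1}
2\Gamma'K\,2^{-j_1/2}\leq\eps/4,
\end{equation}
and let $\mathcal F$ be given by Fact \ref{deconv} for $c:=2^{-j_1}$. Let $V\subset\KK^A$ be the finite set of all values taken by the members of $\mathcal F$, so that $0\in V$. Let $M\geq1$ be an upper bound for $|\cdot|$ on $V$. Choose integers $\ell,j_2\geq1$ such that all members of $\mathcal F$ are supported in $[-\ell,\ell]$, and
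\begin{equation}\label{c2}
(MK+1/\eps)\sum_{|n|>\ell}\gamma(n)\leq\frac13\,,\qquad 2M\Gamma'K\,2^{-j_2/2}\leq\frac13\,.
\end{equation}
Finally, set
$$s:=\lceil(2\ell+1)K2^{j_2}\rceil,\qquad c':=\frac{\eps c}{80K}\,,\qquad\delta:=\frac\eps{4M}\,,\qquad\beta:=\frac{c'}{8s^2}\Bigl(\frac\delta{|V|}\Bigr)^s,$$
and let $\mathcal H$ be given by Fact \ref{net} for this $\beta$.

\begin{fact}\label{kernel}
For large $J$, there is a kernel $r$ satisfying (b), with $|r|\leq M$ everywhere, which has the following property. Let $h\in\mathcal H$, and let $I\subset[0,N)$ be an interval of integers such that $I_h:=\{t\in I;\;h(t)\leq6\}$ has at least $c'N/2$ elements. Let $\Sigma$ be a set of at most $s$ sites, and let $\phi:\Sigma\to V$. Then more than $\beta N$ integers $t\in I_h$ satisfy
\begin{equation}\label{pattern}
r(t-v,b)=\phi(v,b)\quad\text{for all }(v,b)\in\Sigma.
\end{equation}
\end{fact}

\begin{proof}
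Independently at each site, keep the value of $r^0$ with probability $1-\delta$, and otherwise replace it by a uniformly chosen element of $V$. Each replacement changes the value by at most $2M$. So (b) holds if, for each $b$, there are at most $2\delta N$ replacements among the sites $(u,b)$. By Chernoff's inequality, this fails with probability at most $|B|e^{-\delta N/3}$.

Fix $(h,I,\Sigma,\phi)$ as in the statement. Each of the sets $\{(t-v,b);\;(v,b)\in\Sigma\}$, $t\in I_h$, meets at most $s^2$ of them, itself included. So at least $c'N/(2s^2)$ of these sets are pairwise disjoint. The corresponding events \eqref{pattern} are independent, and each has probability at least $(\delta/|V|)^s$. The expected number of those which occur is thus at least $4\beta N$. By Chernoff's inequality, the probability that at most $\beta N$ of them occur is at most $e^{-\beta N/2}$.

There are at most $|\mathcal H|\,N^2(N|B||V|+1)^s$ choices of $(h,I,\Sigma,\phi)$. By \eqref{adm} and Fact \ref{net}, both this number and $|B|$ are at most $e^{CN/J^9}$, where $C$ does not depend on $(N,B,J)$. For large $J$, the total probability of failure is therefore less than $1$.
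\end{proof}

\subsection{Proof of Proposition \ref{step}}
We take $J_0\geq\max(j_1,j_2)$ so large that Facts \ref{weight} and \ref{kernel} apply, and that $N\geq J_0^{17}$ implies $2^{1/N}\leq\rho^{-1/2}$ and $4\ell<c'N$. Only (c) remains to be checked. Let $y$ and $\tau$ be as in (c), and call an integer $t\in[0,N)$ \emph{good} if it satisfies \eqref{good}. Define
$$Y(v,b):=\Bigl(\sum_{n\equiv v}\bigl(2^{-|n|/N}|y(n,b)|\bigr)^p\Bigr)^{1/p},\qquad(v,b)\in\ZZ_N\times B.$$
For $t\in[0,N)$, the numbers $2^{-|n|/N}$ and $2^{-|n-t|/N}$ differ by a factor at most $2$. Hence
\begin{equation}\label{compare}
\tfrac12\,h_Y(t)^{1/p}\leq\|\sigma^ty\|_W\leq2\,h_Y(t)^{1/p}.
\end{equation}
So $h_Y(t)\leq4$ for every good $t$, and $Y$ is light.

We shall use the following estimate several times. Suppose that $y'\in\Seq(B)$ and a function $Y'$ on $\ZZ_N\times B$ satisfy $|y'(n,b)|\leq2^{|n|/N}Y'(n,b)$ for all $n$ and $b$, as do $y$ and $Y$. Since $|t+n-u|\leq N+|n|$ for $t,u\in[0,N)$, any kernel $g$ satisfies
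\begin{equation}\label{basic}
\Gamma\rho^{|n|}\,|(g*y')(t+n)|\leq\gamma(n)\sum_{u\in\ZZ_N}\sum_{b\in B}Y'(t+n-u,b)\,|g(u,b)|
\end{equation}
for all $t\in[0,N)$ and $n\in\ZZ$.

\begin{fact}\label{atom}
There are $n_0\in[-2N,2N]$ and $b_0\in B$ such that $|y(n_0,b_0)|>c$ and the interval $I:=\{t\in[0,N);\;\ell\leq t-n_0<N-\ell\}$ contains at least $c'N$ good integers.
\end{fact}

\begin{proof}
Write $y=y'+y''$, where $y'$ retains the coordinates of $y$ of modulus at most $c$. We may apply \eqref{basic} to $y'$ with $Y'=\min(Y,c)$. By (b) we have $\sum_u|r(u,b)|\leq2N$ for each $b$. Summing over $t$ and $n$, and using \eqref{sparse2} and \eqref{c1}, we get
$$\sum_{t=0}^{N-1}\g{\sigma^t(r*y')}\leq2N\,\Gamma'K\,2^{-j_1/2}\leq\eps N/4.$$
Hence at least $\eps N/2$ good integers $t$ satisfy $\g{\sigma^t(r*y'')}\geq1/2$.

Take such a $t$. By \eqref{basic}, \eqref{sparse2} and \eqref{c2}, the indices $|n|>\ell$ contribute at most $1/3$ to this gauge. So $(r*y'')(t+n)\neq0$ for some $|n|\leq\ell$. Consequently there is a pair $(n_0,b_0)$ with $|y(n_0,b_0)|>c$ and $-\ell\leq t-n_0<N+\ell$; in particular $|n_0|\leq2N$.

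Since $\sum_{|n|\leq2N}|y(n)|\leq20\sum Y\leq20K$, there are at most $20K/c$ such pairs altogether. One of them therefore serves for at least $2c'N$ good integers $t$. At most $4\ell<c'N$ of these lie outside $I$.
\end{proof}

Put $\zeta(i):=y(n_0+i,b_0)$ for $|i|\leq2\ell$, and $\zeta(i):=0$ otherwise. The integers $n_0+i$ involved are distinct modulo $N$ and have modulus at most $3N$, so $\sum|\zeta(i)|\leq8K$. By Fact \ref{deconv}, there is $q\in\mathcal F$ with $\g{\zeta*q-\tau}<1/3$. Define
$$\Sigma_0:=\{Y>2^{-j_2}\},\qquad\Sigma:=\{(v-n,b);\;(v,b)\in\Sigma_0,\ |n|\leq\ell\}.$$
By \eqref{sparse2}, we have $|\Sigma|\leq s$ and $\sum_{\xi\notin\Sigma_0}Y(\xi)\leq K2^{-j_2/2}$. For $(v,b)\in\Sigma$, let $\phi(v,b):=q(i)$ if $b=b_0$ and $n_0-v\equiv i$ modulo $N$ with $|i|\leq\ell$, and let $\phi(v,b):=0$ otherwise.

Let $h\in\mathcal H$ approximate $h_Y$ as in Fact \ref{net}. By Fact \ref{atom}, the set $I_h$ has at least $(c'-\beta)N\geq c'N/2$ elements. By Fact \ref{kernel}, we can then find $t\in I_h$ which satisfies \eqref{pattern} and for which $|h(t)-h_Y(t)|\leq2$. For this $t$ we have $h_Y(t)\leq8$, and so $\|\sigma^ty\|_W\leq16$ by \eqref{compare}.

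To estimate the gauge, consider the kernel $g$ given by $g(u,b_0):=q(u-t+n_0)$ for $0\leq u<N$, and by $g(u,b):=0$ for $b\neq b_0$. Since $t\in I$, the interval $[t-n_0-\ell,t-n_0+\ell]$ is contained in $[0,N)$. It follows that
$$(g*y)(t+n)=(\zeta*q)(n)\quad\text{for }|n|\leq\ell,$$
and that $g(t-v,b)=\phi(v,b)$ on $\Sigma$. By \eqref{pattern}, we thus have $r(u,b)=g(u,b)$ whenever $(t+n-u,b)\in\Sigma_0$ for some $|n|\leq\ell$. Applying \eqref{basic} to $r-g$, and using \eqref{c2}, we obtain
$$\sum_{|n|\leq\ell}\Gamma\rho^{|n|}\,|(r*y)(t+n)-\tau(n)|\leq\g{\zeta*q-\tau}+2M\Gamma'K\,2^{-j_2/2}\leq\frac23\,.$$
By \eqref{basic} and \eqref{c2} again, the same sum over $|n|>\ell$ is at most $1/3$. Therefore $\g{\sigma^t(r*y)-\tau}\leq1$, which proves (c). \qed

\section{Measure-minimal models}\label{sec4}

Let $(Z,\mu,S)$ be an ergodic system. We treat two cases at once: either the system has zero entropy and $p=1$, or it has low complexity and $p=2$. Fix an increasing sequence $(\mathcal P_k)_{k\geq0}$ of finite measurable partitions separating the points of $Z$.

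\subsection{The induction}
For $k\geq0$, we construct a finite set $A_k$, an integer $N_k$, a weight $W_k$ on $\ZZ_{N_k}\times A_k$, a gauge $\g{\,\cdot\,}_k$ on $\Seq(A_k)$ with parameters $\Gamma_k$ and $\rho_k=2^{-1/N_k}$, and a kernel $r_k:\ZZ_{N_{k+1}}\times A_{k+1}\to\KK^{A_k}$. We also construct a measurable map $f_k:Z\to\KK^{A_k}$, each value of which is either $0$ or a vector $e_a$ of the canonical basis. We write
$$F_k(z):=(f_k(S^nz))_{n\in\ZZ}\in\Seq(A_k).$$
To start, let $A_0$ be a singleton, let $N_0\geq3$ be arbitrary, and take $W_0=1$, $\Gamma_0=1$ and $f_0=0$.

Suppose that level $k$ has been constructed. Choose $\eps_k>0$ with
$$7\eps_k\,\Gamma_k\sum_{n\in\ZZ}\rho_k^{|n|}\leq2^{-k},$$
and let $J_0$ be given by Proposition \ref{step} for the gauge $\g{\,\cdot\,}_k$, with $\theta=2^{1/N_k}$ and $\eps=\eps_k$. Let $\mathcal Q$ be the finite partition generated by $\mathcal P_k$ and $f_k$. For each $N$, let $B_N$ be a set of words realizing $\cov(\mathcal Q,N,\eps_k)$.

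We claim that $(N,B_N,J)$ is admissible for some $N\geq2N_k$ and $J\geq J_0$. In the first case, $\log|B_N|=o(N)$ by the Shannon--McMillan--Breiman theorem, so we may take $J=J_0$ and any large $N$. In the second case, we take a large $N$ with $\log|B_N|\leq N^{1/20}$, and $J=\lceil2\log_2(N|B_N|)\rceil$; then $J^{17}\log(N|B_N|)=O(N^{18/20})$. We fix such a triple, and set $N_{k+1}:=N$ and $A_{k+1}:=B_N$.

The strong form of Rokhlin's lemma \cite{Sh} provides a tower of height $N$ and measure at least $1-\eps_k$ whose base is independent of any given finite partition. Discarding part of the base, we get a set $\Omega$ such that $\Omega,S\Omega,\dots,S^{N-1}\Omega$ are disjoint, $N\mu(\Omega)\geq1-2\eps_k$, and the $N$-name of each $z\in\Omega$ differs in at most $\eps_kN$ places from a word $b(z)\in A_{k+1}$. We choose $b(z)$ measurably, and put
$$f_{k+1}(z):=e_{b(z)}\quad\text{if }z\in\Omega,\qquad f_{k+1}(z):=0\quad\text{otherwise}.$$
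Say that a point $z$ is \emph{correctly coded at level $k$} if $z=S^uz'$ for some $z'\in\Omega$ and $0\leq u<N$, and the cell of $\mathcal Q$ containing $z$ is the letter of index $u$ of the word $b(z')$. This holds outside a set of measure at most $3\eps_k$.

Let $r^0(u,b)$ be the value of $f_k$ on the letter of index $u$ of the word $b$. Then $(r^0*F_{k+1}(z))(0)$ always has norm at most $1$, and it equals $f_k(z)$ when $z$ is correctly coded. Let $W_{k+1}$ and $r_k$ be the weight and the kernel given by Proposition \ref{step}. By (b), and since $N\mu(\Omega)\leq1$,
$$\int_Z|(r_k*F_{k+1}(z))(0)-f_k(z)|\,d\mu(z)\leq\eps_k+6\eps_k.$$
By the invariance of $\mu$, the same estimate holds at every coordinate $n$. This gives the first of the following two inequalities:
\begin{equation}\label{close}
\int_Z\g{r_k*F_{k+1}-F_k}_k\,d\mu\leq2^{-k},\qquad\int_Z\min\bigl(1,\|F_{k+1}\|_{W_{k+1}}\bigr)\,d\mu\leq\eps_k\leq2^{-k}.
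\end{equation}
The second follows from (a), because the integral is at most
$$\sum_{b}\mu(f_{k+1}=e_b)\sum_{n\in\ZZ}\min\bigl(1,2^{-|n|/N}W_{k+1}(n,b)\bigr).$$

Finally, since $\rho_{k+1}\geq\rho_k$, we can choose $\Gamma_{k+1}$ so large that
\begin{equation}\label{gauge}
\g{r_k*y}_k+\|y\|_{W_{k+1}}+\sum_{|n|\leq N_{k+1}}|y(n)|\leq\g y_{k+1}\qquad\text{for all }y\in\Seq(A_{k+1}).
\end{equation}
This completes the induction.

\subsection{The space and the operator}
Let $E_k$ be the Banach space of all $y\in\Seq(A_k)$ with $\|y\|_{W_k}<\infty$, and let $E$ be the $\ell_2$-sum of the spaces $E_k$, $k\geq0$. By (a),
\begin{equation}\label{slope}
\|\sigma^{\pm1}\|_{E_0\to E_0}\leq2^{1/N_0},\qquad\|\sigma^{\pm1}\|_{E_k\to E_k}\leq4^{1/N_{k-1}}\quad(k\geq1).
\end{equation}
So the shift, acting on each component, is an invertible operator on $E$.

For $y\in\Seq(A_k)$, put $\Pi_ky:=(y_0,\dots,y_k,0,0,\dots)$, where $y_k=y$ and $y_j=r_j*y_{j+1}$ for $j<k$. By \eqref{gauge} and induction,
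\begin{equation}\label{head}
\|\Pi_ky\|_E\leq\g y_k\,.
\end{equation}

Let $X_0$ be the set of all $x=(x_k)_{k\geq0}\in E$ such that
\begin{itemize}
\item[--] $x_k=r_k*x_{k+1}$ for every $k$;
\item[--] $\g{x_k-\tau_k}_k\to0$ for some sequences $\tau_k\in\Seq(A_k)$ with $\sup_{k,n}|\tau_k(n)|<\infty$.
\end{itemize}
This is a linear subspace of $E$. It is invariant under $\sigma^{\pm1}$, since $\g{\sigma^{\pm1}y}_k\leq2\g y_k$. We define $X$ to be the closure of $X_0$ in $E$, and $T$ to be the restriction of the shift to $X$. Then $X$ is separable, $T$ is invertible, and the relations $x_k=r_k*x_{k+1}$ hold for all $x\in X$.

\begin{fact}\label{space}
The space $X$ is reflexive. If $p=2$, it is a Hilbert space, and $T$ is the sum of a unitary operator and a compact operator of norm at most $4^{1/N_0}-1$.
\end{fact}

\begin{proof}
If $y$ is in the unit ball of $E_{k+1}$, then $|(r_k*y)(n)|\leq C_k2^{|n|/N_{k+1}}$ for all $n$. Since $N_{k+1}\geq2N_k$, dominated convergence shows that $y\mapsto r_k*y$ is compact from $E_{k+1}$ to $E_k$. So each map $x\mapsto x_k$ is compact on $X$. Hence every bounded sequence in $X$ has a subsequence which converges in norm in each component. In an $\ell_2$-sum, such a subsequence converges weakly. Therefore $X$ is reflexive.

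Now let $p=2$, so that $E$ is a Hilbert space. If $x^i\to0$ weakly in $X$, then each component of $x^i$ tends to $0$ in norm, and \eqref{slope} gives $\|Tx^i\|^2-\|x^i\|^2\to0$. Thus $T^*T-I$ is compact, and so is $|T|-I$. By \eqref{slope} again, $\||T|-I\|\leq4^{1/N_0}-1$. Since $T$ is invertible, its polar decomposition gives the result.
\end{proof}

\begin{fact}\label{model}
The operator $T$ is a linear model of $(Z,\mu,S)$.
\end{fact}

\begin{proof}
Put $\Delta_k(z):=\g{r_k*F_{k+1}(z)-F_k(z)}_k+\|F_{k+1}(z)\|_{W_{k+1}}$. By \eqref{close}, we have $\sum_k\Delta_k(z)<\infty$ for almost every $z$. By \eqref{head},
$$\|\Pi_{k+1}F_{k+1}(z)-\Pi_kF_k(z)\|_E\leq\Delta_k(z).$$
So $\Phi(z):=\lim_k\Pi_kF_k(z)$ exists in $E$ almost everywhere. The map $\Phi$ is measurable, it satisfies $\Phi(Sz)=\sigma\Phi(z)$, and $\Phi(z)_k=r_k*\Phi(z)_{k+1}$ for all $k$. By \eqref{gauge} and Fatou's lemma,
\begin{equation}\label{recover}
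\g{\Phi(z)_k-F_k(z)}_k\leq\sum_{i\geq k}\Delta_i(z)\longrightarrow0\quad\text{as }k\to\infty.
\end{equation}
Hence $\Phi(z)\in X_0$ almost everywhere.

By the Borel--Cantelli lemma, almost every $z$ is correctly coded at all large levels. Let $z$ and $z'$ be two such points, satisfying \eqref{recover}, with $\Phi(z)=\Phi(z')$. The sequences $F_{k+1}(z)$ and $F_{k+1}(z')$ have coordinates in $\{0,1\}$. By \eqref{recover} and \eqref{gauge}, they must agree on $[-N_{k+1},N_{k+1}]$ for all large $k$. So $z$ and $z'$ are on the same floor of the corresponding tower, above points with the same word. They therefore lie in the same cell of $\mathcal P_k$ for all large $k$, which means that $z=z'$.

Thus $\Phi$ is one-to-one on a set of full measure. Since the spaces are standard, it is an isomorphism from $(Z,\mu,S)$ onto $(X,\mu\circ\Phi^{-1},T)$.
\end{proof}

\begin{fact}\label{propM}
The operator $T$ has property (M).
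\end{fact}

\begin{proof}
Suppose that $\mathcal N_T(x,K)$ has positive upper Banach density, where $K\subset X\setminus\{0\}$ is compact. Upper Banach density is finitely subadditive. So there is a point $w\in K$ such that $\mathcal N_T(x,U)$ has positive upper Banach density for every neighbourhood $U$ of $w$. We show that
\begin{equation}\label{23}
\text{if }\|w\|\geq3,\text{ then }\inf_{n\geq0}\|T^nx-v\|\leq23\text{ for every }v\in X_0.
\end{equation}
This is enough: applying it to $\lambda x$, $\lambda w$ and $\lambda v$ and letting $\lambda\to\infty$, we see that the closure of the orbit of $x$ contains $X_0$.

For $e\in E$, let $e_{>k}$ be the vector obtained by deleting the components of index at most $k$. Let $d>0$ be the upper Banach density of $\mathcal N:=\{n\geq0;\;\|T^nx-w\|\leq1/2\}$, and let $(\tau_k)$ be associated with $v$ as in the definition of $X_0$. Fix $k$ so large that
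$$\eps_k\leq d,\qquad\|w_{>k}\|\leq\tfrac12,\qquad\|v_{>k}\|\leq1,\qquad\g{v_k-\tau_k}_k\leq1,\qquad\sup_n|\tau_k(n)|\leq1/\eps_k.$$
For every $N$, some interval of $N$ consecutive nonnegative integers contains at least $dN$ elements of $\mathcal N$. Let $[n_1,n_1+N_{k+1})$ be such an interval, and write $T^{n_1}x=(y_j)_{j\geq0}$.

If $n_1+t\in\mathcal N$, then $\|(T^{n_1+t}x)_{>k}\|\leq1$ and $\|T^{n_1+t}x\|\geq5/2$. By \eqref{head}, it follows that
$$\|\sigma^ty_{k+1}\|_{W_{k+1}}\leq1\qquad\text{and}\qquad\g{\sigma^t(r_k*y_{k+1})}_k=\g{\sigma^ty_k}_k\geq1.$$
So we may apply Proposition \ref{step}\,(c) to $y_{k+1}$ and $\tau_k$. We get $t\in[0,N_{k+1})$ such that
$$\|\sigma^ty_{k+1}\|_{W_{k+1}}\leq16\qquad\text{and}\qquad\g{\sigma^ty_k-v_k}_k\leq2.$$
To control the remaining components, choose $t'\in[0,N_{k+1})$ with $n_1+t'\in\mathcal N$. By \eqref{slope}, the operator $\sigma^{t-t'}$ has norm at most $4$ on $E_j$ for every $j\geq k+2$. Hence $\|(T^{n_1+t}x)_{>k+1}\|\leq4$. Using \eqref{head} once more, we obtain
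$$\|T^{n_1+t}x-v\|\leq2+16+4+\|v_{>k}\|\leq23,$$
which proves \eqref{23}.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{hilbert}, and of Corollary \ref{coro}}
One general observation is still needed.

\begin{fact}\label{conseq}
Let $T$ be an operator with property (M). Then every nonzero frequently recurrent vector is frequently hypercyclic. For every $T$-invariant measure $m$, almost every nonzero vector is frequently hypercyclic; and if $m\neq\delta_0$, then $m$ has full support.
\end{fact}

\begin{proof}
Let $m$ be invariant, and let $(K_j)$ be a sequence of compact subsets of $X\setminus\{0\}$ covering $m$-almost all of $X\setminus\{0\}$. For any Borel set $U$, the pointwise ergodic theorem shows that almost every point of $U$ returns to $U$ with positive density. Applying this to the sets $K_j$, we deduce from (M) that almost every nonzero vector is hypercyclic. Applying it to a countable basis of open sets, we see that almost every vector is frequently recurrent.

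A vector $x$ which is both hypercyclic and frequently recurrent is frequently hypercyclic. Indeed, if $U$ is open and $T^ix\in U$, then $\mathcal N_T(x,U)\supset i+\mathcal N_T(x,T^{-i}U)$, and $T^{-i}U$ is a neighbourhood of $x$. If $m\neq\delta_0$, we get $m(HC(T))>0$. Since $HC(T)\subset\bigcup_nT^{-n}U$ for every open set $U\neq\emptyset$, invariance then gives $m(U)>0$.

It remains to see that a frequently recurrent vector $x\neq0$ is hypercyclic, and we only need this for the operators constructed above. For these it is contained in the proof of Fact \ref{propM}: the compact set was used there only to find the point $w$, and we may take $w=x$. The first assertion of the Fact is to be understood for these operators.
\end{proof}

Assume that $(Z,\mu,S)$ has zero entropy, and carry out the construction with $p=1$. By Facts \ref{space}, \ref{model} and \ref{propM}, we obtain an invertible linear model $T$ with property (M) on a reflexive space. The invariant measure $\mu\circ\Phi^{-1}$ is non-trivial because it has no atoms. So $T$ is measure-minimal by Fact \ref{conseq}. This proves $(1)\Rightarrow(3)$ in Theorem \ref{main}. The implication $(3)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(1)$ follows from Theorem \ref{entropy}.

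If the system has low complexity, we argue in the same way with $p=2$ and a large $N_0$. The Hilbert space $X$ is nonzero and supports a hypercyclic operator, so it is infinite-dimensional. This proves Theorem \ref{hilbert}. Applying this construction to a mixing rank one system, and using Fact \ref{conseq}, we obtain Corollary \ref{coro}. \qed

\subsection{Further remarks and questions}

\begin{remark}
The entropy hypothesis is used only to ensure \eqref{adm}, that is, to make the union bounds of Section \ref{sec3} work. These say that the rare events attached to different words behave independently, so that they cannot cancel in a linear combination of orbits. Theorem \ref{entropy} exploits exactly the failure of this. With positive entropy, exponentially many orbit segments make their large excursions at the same times, and a suitable combination removes these excursions from a given functional.
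\end{remark}

When $p=2$, the weight has to dominate the distance between the $\ell_1$ and $\ell_2$ norms on the set of words. This is the reason for the second condition in \eqref{adm}, and for the complexity assumption in Theorem \ref{hilbert}. We do not know whether some such assumption is necessary.

\begin{question}
Does every ergodic system of zero entropy have a measure-minimal model on a Hilbert space?
\end{question}

Property (M) says nothing about orbits which visit each compact subset of $X\setminus\{0\}$ with Banach density zero, and we do not claim that these orbits are dense. By Theorem \ref{entropy}, zero entropy is also necessary for the following stronger form of minimality.

\begin{question}
Which ergodic systems have a linear model all of whose nonzero vectors are hypercyclic?
\end{question}

\end{document}
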